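# Counting closed horocycles by mixing alone

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zhang counted the lifts of a closed, possibly non-maximal, horocycle to $\mathrm{SL}_N(\mathbb R)/\mathrm{SO}(N)$, and classified the limits of translates of the associated measure. His proof rests on Ratner's theorem, linearization and quantitative nondivergence. We give short proofs of both theorems without these tools. The only dynamical input is mixing, whose proof we include. The count extends to all closed horocycles, and we correct its leading constant.

## 1. Results

Let $N\ge2$, $G=\mathrm{SL}_N(\mathbb R)$ and $K=\mathrm{SO}(N)$, and let $o\in G/K$ be the identity coset. Split $\{1,\dots,N\}$ into consecutive blocks $I_1,\dots,I_r$ of sizes $N_1,\dots,N_r$. Write $i\sim j$ if $i$ and $j$ lie in the same block. Put
$$d_s=N_1+\dots+N_s,\qquad V_s=\mathbb R^{I_1\cup\dots\cup I_s},\qquad V_0=0 .$$
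Let $L\subset G$ be the block diagonal group, and let $U$ be the block upper triangular group with identity diagonal blocks. Set
$$P=LU,\qquad K_L=K\cap L=K\cap P,\qquad K_0=\prod_s\mathrm{SO}(N_s),\qquad H=K_LU,\qquad H^\circ=K_0U .$$
The *horocycles* of this type are the translates of $Uo$.

The inner product $\operatorname{tr}(AB^{T})$ defines a left-invariant metric on $G$, volumes on its closed subgroups, and the quotient metric on $G/K$. Let $\mathfrak a$ be the space of traceless matrices $Y=\operatorname{diag}(y_1,\dots,y_N)$, so that $\operatorname{dist}(o,e^Yo)=|Y|$. Put
$$\mathfrak a^+=\{y_1\ge\dots\ge y_N\},\qquad v=\operatorname{diag}(N-1,N-3,\dots,1-N),\qquad \delta=|v|=\sqrt{(N^3-N)/3}.$$
Then $\langle v,Y\rangle=\sum_{i<j}(y_i-y_j)$. For a lattice $\Gamma\subset G$, let $X=G/\Gamma$ and $\Gamma_H=\Gamma\cap H$, and let $m$ be the invariant probability measure on $X$.

**Theorem A (counting).** *Let $\Gamma$ be any lattice such that $H/\Gamma_H$ is compact. Fix any point of $G/K$. As $R\to\infty$, the number of distinct horocycles $\gamma Uo$, $\gamma\in\Gamma$, within distance $R$ of that point is asymptotic to*
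$$\kappa\cdot 2^{-\frac{N(N-1)}2}\Big(\frac{2\pi R}{\delta}\Big)^{\frac{N-2}2}e^{\delta R}\,\frac{\operatorname{vol}(K)\operatorname{vol}(H/\Gamma_H)}{\operatorname{vol}(X)},
\qquad \kappa=\frac{2^{(\dim U)/2}}{2^{N-1}\,\delta}.\tag{1}$$

The hypothesis holds whenever $\Gamma$ is commensurable with $\mathrm{SL}_N(\mathbb Z)$. In that case let $\nu$ be the $H^\circ$-invariant probability measure on $H^\circ\Gamma/\Gamma$. For $g\in L$ put $\lambda_s(g)=|\det(g|_{V_s})|$, so that $\lambda_0=\lambda_r=1$.

**Theorem B (translates).** *Let $\Gamma$ be commensurable with $\mathrm{SL}_N(\mathbb Z)$, and let $(g_n)$ be a sequence in the identity component of $L$.*

*(a) The sequence $(g_n\nu)$ is tight (that is, non-divergent) if and only if $\inf_{n,s}\lambda_s(g_n)>0$.*

*(b) Suppose that for each $s$, either $\lambda_s(g_n)\equiv1$ or $\lambda_s(g_n)\to\infty$. Cut $\{1,\dots,N\}$ into coarser blocks $J$ at those $d_s$ for which $\lambda_s(g_n)\equiv1$. Let $U'$ be the unipotent group of this coarser partition, and write $g_n=(g_{n,J})_J$ with $g_{n,J}\in\mathrm{SL}(\mathbb R^J)$. Whenever $J$ is one of the original blocks, suppose that $g_{n,J}\equiv1$ or $g_{n,J}\to\infty$. Put*
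$$F_J=\begin{cases}\mathrm{SO}(\mathbb R^J)&\text{if $J$ is an original block and } g_{n,J}\equiv1,\\ \mathrm{SL}(\mathbb R^J)&\text{otherwise,}\end{cases}\qquad F=\Big(\prod_JF_J\Big)U'.$$
*Then $g_n\nu$ converges to the $F$-invariant probability measure on $F\Gamma/\Gamma$.*

For $\Gamma$ commensurable with $\mathrm{SL}_N(\mathbb Z)$, these are the two main results of Zhang [Z, Theorems 4.6 and 2.1], with two necessary corrections.

- The formula in [Z] has $1/(2^r-1)$ in place of $\kappa$. Section 5 shows that this value already fails for $N=2$.
- In the definition of a "clean" sequence in [Z], "unbounded" must be read as "tending to infinity". Otherwise one could interleave a divergent sequence with the identity.

### Previous work

Eskin and McMullen [EM] counted horocycles in the hyperbolic plane by mixing. Mohammadi and Salehi Golsefidy [MS] counted maximal horocycles in higher rank, which here is the case $r=N$. They also classified limits of translates of horospherical measures.

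Dabbs, Kelly and Li [DKL] made the maximal case effective for $\mathrm{SL}_N(\mathbb Z)$. They observed that the maximal count needs only directions inside the Weyl chamber, and hence only the wavefront lemma of [EM]. Shi [Sh] proved equidistribution of translates of $U$-orbits in the "expanding cone" of a general horospherical group $U$. To treat directions outside the Weyl chamber, both [DKL] and [Sh] use quantitative nondivergence and representation theory.

For non-maximal horocycles, the only proof of the two theorems that I know is Zhang's. It combines:

- the Eskin–Mozes–Shah theorem [EMS], and thus Ratner's theorem and linearization;
- the nondivergence criterion of [Z2], which rests on [KM1];
- a highest-weight analysis of representations of $\mathrm{SL}_N$.

The count is then deduced from Theorem B through a chain of Haar measure decompositions.

### What is new

1. **Theorem A is proved without Theorem B and without any nondivergence estimate.** The group $K_0$ supplies exactly the directions that $U$ lacks, so $H$ is transverse to the lower triangular group. This extends the observation of [DKL] to every partition. The volume calculation reduces to one Jacobian and one application of dominated convergence.
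2. **Nondivergence in Theorem B becomes an elementary count of short vectors** (Lemma 3). No representation theory or theory of polynomial maps is needed for it.
3. **The rationality restriction in the count, left open in [Z], is removed.** Call $gUo$ *closed* if its stabilizer in $\Gamma$ acts cocompactly on it. Theorem A applied to $g^{-1}\Gamma g$ counts the lifts of any closed horocycle.

The thickening argument below is due to Margulis, and the unfolding argument comes from [DRS, EM]. Splitting off a slowly growing diagonal factor is a device of [KM2], also used in [DKL] and [Sh]. Lemma 3 is in the spirit of Siegel's mean value theorem [Si]. Apart from linear algebra and standard facts on Haar measure, the proofs quote only Mahler's compactness criterion and Minkowski's convex body theorem.

## 2. Mixing

In this section $\Gamma$ is any lattice, and $a_n=e^{Y_n}$ with $Y_n\in\mathfrak a^+$ and $|Y_n|\to\infty$. The Howe–Moore theorem [HM] gives
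$$\int_X f(a_nx)\psi(x)\,dm(x)\longrightarrow m(f)\,m(\psi)\qquad(f,\psi\in L^2(X)).\tag{2}$$

For completeness, here is the standard proof by Mautner's argument. We must show that if $m(\psi)=0$, then any weak limit $\xi$ of a subsequence of $a_n\psi$ is zero. Passing to a further subsequence, assume that a gap $y_l-y_{l+1}$ of $Y_n$ tends to infinity. For $i\le l<j$ and $u=1+tE_{ij}$ we have $a_n^{-1}ua_n\to1$. Hence $\|ua_n\psi-a_n\psi\|\to0$, and $u\xi=\xi$.

On the copy of $\mathrm{SL}_2(\mathbb R)$ in positions $i,j$, the function $\varphi(g)=\langle g\xi,\xi\rangle$ is therefore bi-invariant under upper unipotent matrices. So it depends only on the lower left entry when that entry is nonzero, and by continuity also when it is zero. Thus the diagonal matrices in this copy satisfy $\varphi(g)=\|\xi\|^2$, which means that they fix $\xi$. Conjugation by them preserves $\varphi$ and contracts lower unipotent matrices to $1$, so these fix $\xi$ too. These copies of $\mathrm{SL}_2(\mathbb R)$ generate $G$. Hence $\xi$ is a constant of mean zero, and (2) follows.

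**Lemma 1.** *Let $(\mu_n)$ be a tight sequence of $U$-invariant probability measures on $X$. Suppose that either*

*(i) every $\mu_n$ is also $K_0$-invariant, or*

*(ii) every $Y_n$ is scalar on each block.*

*Then $a_n\mu_n\to m$.*

*Proof.* In case (i), let $S=H^\circ$ and let $\mathfrak q\subset\mathfrak{sl}_N$ consist of the lower triangular matrices. In case (ii), let $S=U$ and let $\mathfrak q$ consist of the block lower triangular matrices. In both cases $\mu_n$ is $S$-invariant, and
$$\mathfrak{sl}_N=\mathfrak q\oplus\operatorname{Lie}(S),\qquad |\operatorname{Ad}(a_n)Z|\le|Z|\quad(Z\in\mathfrak q).$$

Fix $f\in C_c(X)$ and $\varepsilon>0$. Choose $\rho>0$ such that $|f(e^Zx)-f(x)|\le\varepsilon$ for all $x\in X$ and $|Z|<\rho$. The elements $g=e^Zh$ with $Z\in\mathfrak q$, $|Z|<\rho$ and $h\in S$ form a neighbourhood of $1$. Each of them satisfies
$$a_ng\mu_n=e^{\operatorname{Ad}(a_n)Z}a_n\mu_n .$$
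Take a probability density $\phi\in C_c(G)$ supported in this neighbourhood, and put $f_n(x)=\int_G\phi(g)f(a_ngx)\,dg$. Then
$$|\mu_n(f_n)-(a_n\mu_n)(f)|\le\varepsilon .$$

For each $x$, the image of $\phi(g)\,dg$ under $g\mapsto gx$ has a density in $C_c(X)$. So (2) gives $f_n(x)\to m(f)$. The functions $f_n$ are bounded by $\|f\|_\infty$. They are equicontinuous, because
$$|f_n(gx)-f_n(x)|\le\|f\|_\infty\,\|\phi(\,\cdot\,g^{-1})-\phi\|_{1}.$$
Hence they converge uniformly on compact sets, and tightness gives $\mu_n(f_n)\to m(f)$. Since $\varepsilon$ is arbitrary, the lemma follows. ∎

## 3. Proof of Theorem A

The groups $G$ and $H$ are unimodular. Give $G/H$ the quotient of their volumes. Let
$$\mathfrak c=\{Y\in\mathfrak a:\ y_i\ge y_j\text{ whenever } i<j,\ i\sim j\}.$$

**Lemma 2.** *(a) The stabilizer of $Uo$ in $G$ is $H$.*

*(b) For $k\in K$ and $Y\in\mathfrak a$, we have $\operatorname{dist}(o,ke^YUo)=|Y|$.*

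*(c) For measurable $\psi\ge0$ on $G/H$,*
$$\int_{G/H}\psi=2^{1-N}\int_K\int_{\mathfrak c}\psi(ke^YH)\,D(Y)\,dY\,dk,\qquad
D(Y)=\prod_{\substack{i<j\\ i\sim j}}\sinh(y_i-y_j)\prod_{\substack{i<j\\ i\not\sim j}}\frac{e^{y_i-y_j}}{\sqrt2}.$$

*Proof.* (a) Clearly $H$ preserves $Uo$. For the converse, regard a point $go$ as the Euclidean norm $w\mapsto|g^{-1}w|$ on $\mathbb R^N$. If $w\in V_s$ then $Uw\subset w+V_{s-1}$, while if $w\notin V_s$ then $Uw\supset w+V_s$. So $V_s$ consists exactly of the vectors whose distance to $V_{s-1}$ is the same in all the norms belonging to $Uo$. By induction on $s$, an element preserving $Uo$ preserves every $V_s$. It therefore lies in $P\cap UK=H$.

(b) Since $G/K=P/K_L$, the map $\ell uo\mapsto\ell o$, for $\ell\in L$ and $u\in U$, is well defined on $G/K$. It is equivariant for the homomorphism $P\to L$. Its differential at $o$ is the orthogonal projection of a symmetric matrix to its block diagonal part. Hence the map is $1$-Lipschitz. It fixes $o$ and collapses $e^YUo$ to the point $e^Yo\in e^YUo$, which proves (b).

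(c) Consider the map $K\times\mathfrak c\times H\to G$, $(k,Y,h)\mapsto ke^Yh$. It is onto, by $G=KLU$ and the singular value decomposition in each block.

Suppose that $ke^Yh=k'e^{Y'}h'$ with $Y$ in the interior of $\mathfrak c$. Then $z=k^{-1}k'$ lies in $K\cap P=K_L$, and $e^{-Y}ze^{Y'}$ lies in $H\cap L=K_L$. Therefore $ze^{2Y'}z^{-1}=e^{2Y}$. Comparing eigenvalues and eigenvectors in each block shows that $Y'=Y$ and that $z$ is diagonal. Each of the $2^{N-1}$ diagonal matrices in $K$ occurs as $z$. So the map is $2^{N-1}$-to-one off a null set.

By unimodularity its Jacobian depends only on $Y$. At $(1,Y,1)$, after right translation by $e^{-Y}$, its differential is
$$(Z,Y',W)\mapsto Z+Y'+\operatorname{Ad}(e^Y)W .$$
This is the identity on $\mathfrak{so}_N\oplus\mathfrak a$, whose orthogonal complement in $\mathfrak{sl}_N$ has the orthonormal basis $S_{ij}=(E_{ij}+E_{ji})/\sqrt2$, $i<j$. Modulo $\mathfrak{so}_N$, the map $\operatorname{Ad}(e^Y)$ acts on an orthonormal basis of $\operatorname{Lie}(H)$ by
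$$\frac{E_{ij}-E_{ji}}{\sqrt2}\mapsto\sinh(y_i-y_j)\,S_{ij}\quad(i\sim j),\qquad E_{ij}\mapsto\frac{e^{y_i-y_j}}{\sqrt2}\,S_{ij}\quad(i\not\sim j).$$
The Jacobian is therefore $D(Y)$, and (c) follows. ∎

*Proof of Theorem A.* Define a function on $X$ by
$$\mathcal N_R(g\Gamma)=\#\{\gamma\in\Gamma/\Gamma_H:\ \operatorname{dist}(o,g\gamma Uo)\le R\}.$$
By Lemma 2(a), this is the required count for the base point $g^{-1}o$. Write $M(R)$ for the expression (1).

Let $\sigma$ be the $H$-invariant probability measure on $H\Gamma/\Gamma$. Let $f\in C_c(X)$ be nonnegative with $m(f)=1$. Integrate $f(g\Gamma)\mathbf 1_{\{\operatorname{dist}(o,gUo)\le R\}}$ over $G/\Gamma_H$, fibring first over $X$ and then over $G/H$. By Lemma 2 this gives
$$m(f\mathcal N_R)=\frac{\operatorname{vol}(H/\Gamma_H)}{2^{N-1}\operatorname{vol}(X)}\int_K\int_{Y\in\mathfrak c,\ |Y|\le R}(ke^Y\sigma)(f)\,D(Y)\,dY\,dk.\tag{3}$$
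Here
$$D(Y)=2^{\frac{\dim U}{2}-\frac{N(N-1)}2}\,e^{\langle v,Y\rangle}\,\Theta(Y),\qquad\Theta(Y)=\prod_{i<j,\ i\sim j}\big(1-e^{-2(y_i-y_j)}\big),$$
and $0\le\Theta\le1$ on $\mathfrak c$.

Substitute
$$Y=(R-t)\frac v\delta+\sqrt R\,Z,\qquad t\in\mathbb R,\quad Z\in v^\perp\subset\mathfrak a .$$
The condition $|Y|\le R$ becomes $|Z|^2\le2t-t^2/R$. These regions increase to $\{|Z|^2\le 2t\}$, up to a null set. Also
$$e^{\langle v,Y\rangle}\,dY=R^{\frac{N-2}2}e^{\delta R}\,e^{-\delta t}\,dt\,dZ .$$

Fix $k,t,Z$ and let $R\to\infty$. Then $Y/R\to v/\delta$, so $y_i-y_j\to\infty$ for all $i<j$. In particular $Y$ eventually lies in $\mathfrak a^+\subset\mathfrak c$, and $\Theta(Y)\to1$. Lemma 1(i), with the constant sequence $\sigma$, gives $(ke^Y\sigma)(f)\to1$. After division by $R^{(N-2)/2}e^{\delta R}$, the integrand is bounded by a constant times $e^{-\delta t}\mathbf 1_{\{|Z|^2\le2t\}}$, and
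$$\iint_{|Z|^2\le2t}e^{-\delta t}\,dt\,dZ=\frac1\delta\int_{v^\perp}e^{-\delta|Z|^2/2}\,dZ=\frac1\delta\Big(\frac{2\pi}\delta\Big)^{\frac{N-2}2}.\tag{4}$$
Dominated convergence in (3) now yields $m(f\mathcal N_R)\sim M(R)$.

Finally, fix $x\in X$ and $\varepsilon>0$, and take $f$ supported in $\{gx:\operatorname{dist}(o,go)<\varepsilon\}$. The triangle inequality gives
$$m(f\mathcal N_{R-\varepsilon})\le\mathcal N_R(x)\le m(f\mathcal N_{R+\varepsilon}).$$
So every limit point of $\mathcal N_R(x)/M(R)$ lies in $[e^{-\delta\varepsilon},e^{\delta\varepsilon}]$. Let $\varepsilon\to0$. ∎

## 4. Proof of Theorem B

When $\Gamma=\mathrm{SL}_N(\mathbb Z)$, we identify $g\Gamma$ with the lattice $g\mathbb Z^N$.

**Lemma 3.** *Let $\Gamma=\mathrm{SL}_N(\mathbb Z)$. For all $g\in L$ and $\varepsilon>0$,*
$$\int_X\#\{x\in\Lambda:\ 0<|x|<\varepsilon\}\;d(g\nu)(\Lambda)\ \le\ \sum_{s=1}^r\frac{(3\varepsilon)^{d_s}}{\lambda_s(g)}.$$

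*Proof.* The measure $g\nu$ is the law of $gku\mathbb Z^N$, where $k\in K_0$ and $u\in U/(U\cap\Gamma)$ are independent and uniform. Fix $s$ and write $d=d_{s-1}$. We show that the vectors in $V_s\setminus V_{s-1}$ contribute at most the $s$-th term. The integer vectors there form the disjoint sets $w+\mathbb Z^d$, with $0\ne w\in\mathbb Z^{I_s}$.

*Average over $u$.* Fix $w$. The expected counting measure of $u(w+\mathbb Z^d)$ is a $U$-invariant measure on the affine space $w+V_{s-1}$. For any linear map $B:\mathbb R^{I_s}\to V_{s-1}$, extended by zero on the other blocks, the element $1+B\in U$ acts on this space as translation by $Bw$. Since $w\ne0$, the measure is translation invariant. Since $u$ is unitriangular, $u(w+\mathbb Z^d)$ meets $w+[0,1)^d$ exactly once. So the measure is Lebesgue measure (a unit point mass if $d=0$).

For $x\in V_{s-1}$ we have $|gk(w+x)|^2=|gkw|^2+|gkx|^2$. The set of $x\in V_{s-1}$ with $|gkx|<\varepsilon$ has volume at most $(2\varepsilon)^d/\lambda_{s-1}(g)$. The contribution of $V_s\setminus V_{s-1}$ is therefore at most
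$$\frac{(2\varepsilon)^d}{\lambda_{s-1}(g)}\sum_{0\ne w\in\mathbb Z^{I_s}}\Pr\big(|gkw|<\varepsilon\big).$$

*Average over $k$.* Let $d\theta$ be the uniform probability measure on the unit sphere of $\mathbb R^{I_s}$. Then $|gkw|$ has the same law as $|w|\,|g\theta|$, also when $N_s=1$. For every $t>0$, at most $(3t)^{N_s}$ nonzero vectors $w\in\mathbb Z^{I_s}$ satisfy $|w|<t$. Hence the sum above equals
$$\int\#\Big\{w\ne0:\ |w|<\frac{\varepsilon}{|g\theta|}\Big\}\,d\theta\ \le\ (3\varepsilon)^{N_s}\int\frac{d\theta}{|g\theta|^{N_s}}=\frac{(3\varepsilon)^{N_s}}{|\det(g|_{\mathbb R^{I_s}})|}.$$
The last equality is the polar formula for the volume of the ellipsoid $\{y\in\mathbb R^{I_s}:|gy|<1\}$. Since $\lambda_s(g)=\lambda_{s-1}(g)\,|\det(g|_{\mathbb R^{I_s}})|$, the lemma follows. ∎

*Proof of Theorem B(a).* The space $G/(\Gamma\cap\mathrm{SL}_N(\mathbb Z))$ finitely covers both $X$ and $G/\mathrm{SL}_N(\mathbb Z)$. The covering maps are proper and equivariant, and they match the measures $\nu$. So we may assume $\Gamma=\mathrm{SL}_N(\mathbb Z)$.

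By Mahler's criterion, the set $X_\varepsilon$ of lattices with no nonzero vector shorter than $\varepsilon$ is compact, and every compact set lies in some $X_\varepsilon$. If $\inf\lambda_s(g_n)>0$, Lemma 3 gives $(g_n\nu)(X\setminus X_\varepsilon)=O(\varepsilon)$ uniformly in $n$. So the sequence is tight.

Conversely, suppose that $\lambda_s(g_n)\to0$ along a subsequence. Every lattice in the support of $g_n\nu$ meets $V_s$ in a lattice of covolume $\lambda_s(g_n)$. By Minkowski's theorem it has a nonzero vector of length at most $\sqrt{d_s}\,\lambda_s(g_n)^{1/d_s}$. So along this subsequence the supports leave every compact set. ∎

*Proof of Theorem B(b).* Suppose first that there is only one coarse block.

If $r=1$, then $\nu$ is $K$-invariant, and the case $g_n\equiv1$ is trivial. If $g_n\to\infty$, write $g_n=k_ne^{Y_n}k_n'$ with $k_n,k_n'\in K$ and $Y_n\in\mathfrak a^+$. Lemma 1(i) and the compactness of $K$ give $g_n\nu=k_ne^{Y_n}\nu\to m$.

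If $r\ge2$, then $\lambda_s(g_n)\to\infty$ for $1\le s<r$. Fix a nonzero $Y\in\mathfrak a^+$ that is scalar on each original block. Let $t_n\to\infty$ so slowly that $g_n'=e^{-t_nY}g_n$ satisfies $\lambda_s(g'_n)\ge1$ for all $s$ and all large $n$. The measures $g_n'\nu$ are $U$-invariant, and they are tight by (a). Lemma 1(ii) gives
$$g_n\nu=e^{t_nY}(g_n'\nu)\to m .$$

The general case is a product of these cases. Put $G_J=\mathrm{SL}(\mathbb R^J)$ and $\Gamma_J=\Gamma\cap G_J$, which is commensurable with $\mathrm{SL}_{|J|}(\mathbb Z)$. Let $\nu_J$ be the analogue of $\nu$ on $G_J/\Gamma_J$, and let $m_J$ be the invariant probability measure on $F_J\Gamma_J/\Gamma_J$. We have just shown that $g_{n,J}\nu_J\to m_J$; this is trivial if $|J|=1$.

Let $\omega$ be the $U'$-invariant probability measure on $U'\Gamma/\Gamma$. Each $\Gamma_J$ normalizes $U'$ and so fixes $\omega$. For a probability measure $\mu$ on $\prod_JG_J/\Gamma_J$ we can therefore define a probability measure on $X$ by
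$$\Psi(\mu)=\int g\omega\;d\mu(g).$$
The map $\Psi$ commutes with $\prod_JG_J$. It is weakly continuous, because $g\mapsto(g\omega)(f)$ is bounded and continuous for $f\in C_c(X)$. If $\mu$ is the invariant probability measure on the orbit of the identity coset under a subgroup $S$, then $\Psi(\mu)$ is $SU'$-invariant and carried by $SU'\Gamma/\Gamma$. Since $H^\circ=\big(\prod_J(H^\circ\cap G_J)\big)U'$, we obtain
$$g_n\nu=\Psi\Big(\bigotimes_Jg_{n,J}\nu_J\Big)\longrightarrow\Psi\Big(\bigotimes_Jm_J\Big).$$
The limit is the $F$-invariant probability measure on $F\Gamma/\Gamma$. ∎

## 5. The constant

This section is not used in the proofs above.

**Comparison with [Z].** The formula of [Z, Theorem 4.6] writes $\operatorname{Vol}(K\backslash G/\Gamma)$ for $\operatorname{vol}(X)/\operatorname{vol}(K)$, and has $1/(2^r-1)$ where (1) has
$$\kappa=\frac1{2^{r-1}}\cdot\frac1{2^{N-r}}\cdot2^{(\dim U)/2}\cdot\frac1\delta .$$
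The four factors account for the difference:

- $H$ has $2^{r-1}$ components, rather than $2^r-1$.
- The Cartan coordinates on $\prod_s\mathrm{SL}_{N_s}(\mathbb R)$ have multiplicity $2^{N-r}$.
- Each coordinate of $U$ contributes $2^{-1/2}$ to the Jacobian, rather than $2^{-1}$.
- The integral (4) contains the factor $1/\delta$.

**An independent check.** Take $N=r=2$ and $\Gamma=\mathrm{SL}_2(\mathbb Z)$. The lifts correspond to pairs $\pm w$ of primitive vectors in $\mathbb Z^2$, and the lift for $w$ is at distance $\sqrt2\log|w|$ from $o$. Primitive vectors have density $6/\pi^2$, so the count is asymptotic to $\frac3\pi e^{\sqrt2R}$.

In our metric the modular surface has area $\pi/6$. Since $-1\in\Gamma$, this gives $\operatorname{vol}(X)/\operatorname{vol}(K)=\pi/12$. Also $\operatorname{vol}(H/\Gamma_H)=1$. So (1) reads $\kappa\cdot\frac6\pi e^{\sqrt2R}$. This forces $\kappa=\frac12$, as in Theorem A, and excludes $\frac13$.

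**Neat lattices.** Suppose that $\Gamma$ is commensurable with $\mathrm{SL}_N(\mathbb Z)$, and that no element of $\Gamma$ has a root of unity other than $1$ as an eigenvalue. Each $\gamma\in\Gamma_H$ has a power with integer entries. Its orthogonal diagonal blocks therefore have finite order, and so they are trivial. Thus $\Gamma_H=\Gamma\cap U$, and
$$\operatorname{vol}(H/\Gamma_H)=2^{r-1}\operatorname{vol}(K_0)\operatorname{vol}\big(U/(U\cap\Gamma)\big).$$
Substituting this in (1) gives the corrected second form of [Z, Theorem 4.6].

**The lattice $\mathrm{SL}_N(\mathbb Z)$.** Here
$$\operatorname{vol}(H/\Gamma_H)=\prod_s\frac{\operatorname{vol}(\mathrm{SO}(N_s))}{2^{N_s-1}N_s!},\qquad\operatorname{vol}(X)=\sqrt N\,\zeta(2)\cdots\zeta(N).$$
The second identity is Minkowski's classical formula (see [Si]) in our normalization. The factor $\sqrt N$ is the covolume of $\mathfrak{sl}_N(\mathbb Z)$ for the trace form.

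We have $\operatorname{vol}(\mathrm{SO}(2))=2\sqrt2\,\pi$ and $\operatorname{vol}(\mathrm{SO}(3))=16\sqrt2\,\pi^2$. The two examples of [Z], with $N=3$ and block sizes $(1,1,1)$ and $(2,1)$, therefore have counts asymptotic to
$$\frac{2^{1/4}\sqrt{3\pi}}{\zeta(3)}\,R^{1/2}e^{2\sqrt2R}\qquad\text{and}\qquad\frac{\sqrt3\,\pi^{3/2}}{2^{3/4}\,\zeta(3)}\,R^{1/2}e^{2\sqrt2R},$$
respectively.
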